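# Sharp rates of normal convergence for non-localised geometric functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum the translates of a functional of a Poisson process over a window $W\subset\mathbb Z^d$, and suppose that deleting the points beyond distance $r$ changes one summand by $O(r^{-\alpha})$ in $L^p$. Lachièze-Rey obtained the Kolmogorov rate $|W|^{-1/2}$ for $p=4$, with $\alpha>2d$ when the input is restricted to the window and $\alpha>5d/2$ when it is not. We find the optimal exponent for every $p>2$ and $\alpha>d/2$; at $\alpha=d/2$ the central limit theorem can fail. For $p\ge3$ and finite input, the rate $|W|^{-1/2}$ is guaranteed exactly when $\alpha\ge d(1+\frac1{2p})$. For infinite input and regular windows, it is guaranteed exactly when $\alpha>d$. The upper bounds hold for general functions of independent variables on $\mathbb Z^d$.

## 1. Introduction

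Let $(\mathbf M,\mu)$ be a probability space of marks, $\ell^d$ the Lebesgue measure, and $\eta$ a Poisson process on $\mathbb R^d\times\mathbf M$ with intensity $\ell^d\otimes\mu$. Translations and intersections act on the spatial coordinate. We determine how fast a geometric functional of $\eta$ becomes Gaussian when the influence of distant points decays polynomially.

**Functionals.** We use the framework of Lachièze-Rey [7]. Put $\tilde Q_a=[-a/2,a/2)^d$, $Q_a=\tilde Q_a\cap\mathbb Z^d$, and $\tilde W=W+\tilde Q_1$ for finite $W\subset\mathbb Z^d$. A measurable function $F_0$ of configurations defines the finite input and infinite input functionals
$$F_W(\zeta)=\sum_{k\in W}F_0(\zeta\cap\tilde W-k),\qquad F'_W(\zeta)=\sum_{k\in W}F_0(\zeta-k).$$
The argument is $\eta$ unless specified, and $F_k=F_0(\eta-k)$. Fix measurable sets $B_r$ with $B(0,a_-r)\subset B_r\subset B(0,a_+r)$, where $0<a_-\le a_+$. Our hypothesis, for suitable sets $B\subset\mathbb R^d$, is
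$$\|F_0(\eta\cap B\cap B_r)-F_0(\eta\cap B)\|_p\le C_0(1+r)^{-\alpha},\qquad r\ge0.\tag{1.1}$$
We say that (1.1) holds *on $W$* if it holds for $B=\tilde W-k$, for every $k\in W$.

**Non-degeneracy of the variance.** Put $\sigma_0^2=\sum_{k\in\mathbb Z^d}\operatorname{Cov}(F_0,F_k)$, $\eta^\rho=\eta\cap\tilde Q_\rho$ and $\eta_\gamma=\eta\setminus\tilde Q_\gamma$. The following criterion for $\sigma_0>0$ comes from [7].

**Assumption 1.1.** There are $\gamma>\rho>0$ and $c>0$ such that, for arbitrarily large $L$,
$$\mathbf P\big(|G_{Q_L}(\eta^\rho\cup\eta_\gamma)-G_{Q_L}(\eta_\gamma)|\ge c\big)\ge c.$$
Here either $G=F'$, or $G=F$ and (1.1) holds on these cubes $Q_L$.

**Observation window.** Let $\partial W$ be the set of points of $W$ with a lattice neighbour outside $W$. As in [7], we consider finite non-empty windows with
$$|\partial W_i|/|W_i|\to0.\tag{1.2}$$
Call $W$ *$A$-regular* if, up to translation, there is $L\ge1$ such that
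$$B(0,L)\cap\mathbb Z^d\subset W\subset B(0,AL),\qquad |\partial W|\le AL^{d-1}.$$
Examples are cubes, and the lattice points in large dilates of a bounded Lipschitz domain.

**Background.** Write $d_K$ for the Kolmogorov distance, $N$ for a standard Gaussian variable, and $\hat G=(G-\mathbf EG)/\sqrt{\operatorname{Var}G}$. Theorems 1.1 and 1.2 of [7] assume (1.1) with $p=4$, also after two arbitrary points are added to $\eta$. They give $d_K=O(|W|^{-1/2})$ for $\hat F_W$ if $\alpha>2d$, and for $\hat F'_W$ if $\alpha>5d/2$. The proofs use the second order Poincaré inequality of Last, Peccati and Schulte [9]. That method was later extended to two-scale stabilisation [8] and to $2+\epsilon$ moments [13]. Trauthwein and Yukich [14] treat a distributional notion of localisation on general spaces, assuming fifth moments and integrability of the power $1/240$ of the localisation error.

Related results concern functions of independent variables. For random fields, Giraudo [3] truncates the dependence at a single scale. Fischer [2] uses all scales, with stretched exponential moments and logarithmic losses. The closest results are in dimension one. For non-stationary sequences satisfying (2.1) below with $\alpha>2$, Lu, Wang and Zhang [10] obtain the rate $n^{-1/2}$ if $p=4$ and $n^{-1/3}$ if $p=3$. For stationary sequences, Jirak [6] obtains $n^{-1/2}$ when $\sum_r r^{1/2}\sup_{l\ge r}\theta_l<\infty$, where $\theta_l$ is the $L^3$ effect of resampling at lag $l$. He also shows that the power $1/2$ is sharp. Hypothesis (1.1) directly yields his condition only when $\alpha>3/2$.

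**Main results.** For $n\ge1$ define
$$\Delta_n=\sum_{j\ge0}2^{-j\alpha}\min(2^{jd},n),\qquad \delta_n=n^{1-p/2}+\frac{\Delta_n}{\sqrt n}.$$
As $n\to\infty$,
$$\frac{\Delta_n}{\sqrt n}\asymp\begin{cases}n^{-1/2},&\alpha>d,\\ n^{-1/2}\log n,&\alpha=d,\\ n^{1/2-\alpha/d},&\alpha<d.\end{cases}$$

**Theorem 1.1.** *Let $p>2$ and $\alpha>d/2$. Assume (1.2), and (1.1) for $B=\mathbb R^d$. Let $G=F'$, or let $G=F$ and assume (1.1) on every $W_i$. Then the series defining $\sigma_0^2$ converges absolutely, and $\operatorname{Var}(G_{W_i})/|W_i|\to\sigma_0^2$. If $\sigma_0>0$, then for large $i$*
$$d_K(\hat G_{W_i},N)\le C|W_i|^{-\tau},\qquad \tau=\min\Big\{\frac12,\ \frac p2-1,\ \frac p{p+1}\Big(\frac\alpha d-\frac12\Big)\Big\},$$
*where $C$ depends only on $d,\alpha,p,a_+$ and $C_0/\sigma_0$. If $\alpha>d$, Assumption 1.1 implies $\sigma_0>0$.*

With infinite input, stationarity removes the factor $p/(p+1)$.

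**Theorem 1.2.** *Let $p>2$ and $\alpha>d/2$. Assume (1.1) for $B=\mathbb R^d$, and $\sigma_0>0$. For all sufficiently large $A$-regular windows $W$,*
$$d_K(\hat F'_W,N)\le C\,\delta_{|W|},$$
*where $C$ depends also on $A$.*

**Theorem 1.3.** *These rates are optimal in every dimension.*

*(a) Let $p>2$ and $d/2\le\alpha\le d(1+\frac1{2p})$. There are growing cubes $W_i$ and a functional with $\sigma_0=1$, satisfying (1.1) for $B=\mathbb R^d$ and on each $W_i$, such that*
$$d_K(\hat F_{W_i},N)\ge c\,|W_i|^{-\frac p{p+1}(\frac\alpha d-\frac12)}.$$

*(b) Let $d/2<\alpha\le d$. There is a functional with $\sigma_0>0$, satisfying (1.1) for $B=\mathbb R^d$ and every $p$, such that $d_K(\hat F'_{Q_L},N)\ge c\Delta_n/\sqrt n$ for large integers $L$ and $n=L^d$. For $\alpha=d/2$, the same construction gives $\operatorname{Var}(F'_{Q_L})/n\to\infty$.*

*(c) For any $\alpha$, the exponent $\min(1/2,p/2-1)$ cannot be increased.*

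*All these examples still satisfy (1.1) when two independently marked points are added to $\eta$.*

**Remarks 1.1.**

1. With the fourth moments of [7], the conditions $\alpha>2d$ and $\alpha>5d/2$ both become $\alpha\ge9d/8$, and no added points are needed. The value $9d/8$ is optimal for finite input. For infinite input on regular windows, third moments and $\alpha>d$ suffice.
2. For the sequences of [10], Theorem 3.1 below gives $n^{-1/2}$ when $p=4$ and $\alpha\ge9/8$, or when $p=3$ and $\alpha\ge7/6$.
3. By [6, Lemma 5.1], the condition $\sum_r r^a\sup_{l\ge r}\theta_l<\infty$ implies (2.1), up to a constant, with $p=3$ and $\alpha=a+1/2$. For time-homogeneous shifts and $0<a<1/2$, Theorem 3.2 thus gives the Kolmogorov rate $n^{-a}$, whose exponent matches the lower bounds of [6]. Jirak's result at $a=1/2$ is not contained in ours.

### 1.1. Method and perspectives

We add the scales of dependence one at a time and follow the characteristic function. The local expansion is in the tradition of Tikhomirov [12] and Chen and Shao [1]. Decompositions over scales appear in [2, 6], and conditioning that makes separated blocks independent appears in [5]. Two further steps give the exact rates. The first is an integral bound for conditional characteristic functions, proved by induction on the size of the sum (Lemma 5.3). The second uses stationarity to control the largest scales by the second moment of an occupation time (Section 5.4).

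We do not know whether Theorem 1.2 holds under (1.2) alone. Unlike [7], we do not make the dependence on $C_0/\sigma_0$ explicit.

## 2. Moment asymptotics

Fix $p>2$ and $\alpha>d/2$, and put
$$\beta=\alpha/d-1/2>0.$$
The sequence $\Delta_n$ is nondecreasing, and satisfies $\Delta_n\ge1$, $\Delta_{2n}\le2\Delta_n$ and $n^{1/2-\beta}\le C\Delta_n$. Positive constants $c,C$ may change from line to line, and depend only on $d,\alpha,p$ unless stated otherwise. Lattice distances use the sup norm $|\cdot|$, and $D^{\oplus r}$ is the set of sites within distance $r$ of $D$. The Euclidean norm is $\|\cdot\|$.

Let $\varepsilon=(\varepsilon_x)_{x\in\mathbb Z^d}$ be independent random elements. For a function $X_k$ of $\varepsilon$, write $X_k^{[r]}=\mathbf E[X_k\mid\varepsilon_x,\,|x-k|\le r]$. An *array of size $n$* is a family $(X_k)_{k\in W}$ with $|W|\le n$ and
$$\mathbf EX_k=0,\qquad\|X_k\|_p\le1,\qquad\|X_k-X_k^{[r]}\|_p\le r^{-\alpha}\quad(r\ge1).\tag{2.1}$$
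Put $S=\sum_kX_k$ and $S^{[r]}=\sum_kX_k^{[r]}$. The family has *range $r$* if $X_k=X_k^{[r]}$ for all $k$. Subfamilies, truncations $(X_k^{[r]})$ and convex combinations of arrays are arrays. Multiplying by weights in $[-1,1]$ also preserves (2.1).

A *stationary field* is a family $X_k=f((\varepsilon_{k+x})_x)$, $k\in\mathbb Z^d$, satisfying (2.1), with identically distributed $\varepsilon_x$. For finitely supported $w:\mathbb Z^d\to[-1,1]$, write $S(w)=\sum_kw(k)X_k$ and $\mathrm{TV}(w)=\sum_{i=1}^d\|w(\cdot+e_i)-w\|_{\ell^1}$.

Finally, $\nabla_DZ$ denotes $Z$ minus its value after the $\varepsilon_x$, $x\in D$, are replaced by independent copies.

**Theorem 2.1.** *Every array of size $n$ satisfies*
$$\|S\|_p\le C\sqrt n,\qquad\|S-S^{[r]}\|_p\le C\sqrt n\,r^{-\beta d}.\tag{2.2}$$
*For a stationary field, $\sigma_X^2=\sum_z\mathbf E[X_0X_z]$ converges absolutely, and for finite $H\subset\mathbb Z^d$ and $\rho\ge1$,*
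$$\Big|\operatorname{Cov}(S(w),S(\mathbf 1_H))-\sigma_X^2\sum_{k\in H}w(k)\Big|\le C\big(\rho\,\mathrm{TV}(w)+|H|\rho^{-\beta d}\big).\tag{2.3}$$
*If $\alpha>d$ and $D$ is finite, then $Z_D=\sum_k\nabla_DX_k$ converges in $L^2$, and $\|Z_D\|_2>0$ implies $\sigma_X>0$.*

The proof is in Section 5.1.

## 3. Asymptotic normality

### 3.1. Functions of independent variables

**Theorem 3.1.** *If an array of size $n$ has $\operatorname{Var}S\ge n/\kappa$, then*
$$d_K(\hat S,N)\le C_\kappa\big(\delta_n+n^{-\beta p/(p+1)}\big).$$

**Theorem 3.2.** *Let $X$ be a stationary field with $\sigma_X>0$. For all sufficiently large $A$-regular $W$, the sum $S=S(\mathbf 1_W)$ satisfies $d_K(\hat S,N)\le C_{A,\sigma_X}\delta_{|W|}$.*

These results are proved in Sections 5.2–5.4.

### 3.2. Proof of Theorems 1.1 and 1.2

Take $\varepsilon_x=(\eta-x)\cap\tilde Q_1$. Let $X_k$ and $X_k^W$ be the variables $F_k$ and $F_0(\eta\cap\tilde W-k)$, centred and divided by $C_*=C(a_+,\alpha)C_0$. For $r\ge1$, the set $B_{r/(2a_+)}$ meets only cells $x+\tilde Q_1$ with $|x|\le r$. Conditional expectation contracts $L^p$, so (1.1) gives (2.1) for a suitable $C_*$. The moment bound comes from (1.1) at $r=0$.

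Apply (2.3) with $w=\mathbf 1_{W_i}$ and $H=W_i$. Letting $i\to\infty$ and then $\rho\to\infty$ gives the variance asymptotics for $F'$.

If $\{k\}^{\oplus\rho}\subset W$, two applications of (1.1) give $\|X_k^W-X_k\|_p\le C\rho^{-\alpha}$. For these indices, truncate the differences at range $\rho$ and use (2.2) and (5.1) below. There are at most $C\rho^d|\partial W|$ other indices, to which (2.2) applies directly. Hence
$$\Big\|\sum_{k\in W}(X_k^W-X_k)\Big\|_2\le C\big(|W|^{1/2}\rho^{-\beta d}+(\rho^d|\partial W|)^{1/2}\big).$$
So $F$ has the same variance asymptotics. The Kolmogorov bounds now follow from Theorems 3.1 and 3.2.

Suppose that $\alpha>d$ and that Assumption 1.1 holds. Resample $\eta$ in $\tilde Q_\gamma$. With probability at least $e^{-2\gamma^d}$, independently of $(\eta^\rho,\eta_\gamma)$, the old configuration has no point in $\tilde Q_\gamma\setminus\tilde Q_\rho$ and the new one has none in $\tilde Q_\gamma$. The mean square change of $G_{Q_L}$ is therefore bounded below along a sequence $L\to\infty$.

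Resampling a larger region can only increase this quantity. Thus $\limsup_L\|\nabla_DG_{Q_L}\|_2>0$ for any finite $D$ with $\tilde D\supset\tilde Q_\gamma$. Now $\|\nabla_DX_k\|_2\le C_D(1+|k|)^{-\alpha}$. When $G=F$, the same bound holds for $X_k^{Q_L}$, which tends to $X_k$ in $L^2$. By dominated convergence, $\nabla_DG_{Q_L}\to C_*Z_D$ in $L^2$. Theorem 2.1 gives $\sigma_0=C_*\sigma_X>0$. ∎

## 4. Optimality and an application to shot-noise processes

### 4.1. Proof of Theorem 1.3

**(a)** Put $\theta=\beta p/(p+1)\in[0,1/2]$, $W_i=Q_{4^i}$ and $n_i=4^{id}$ for $i\ge1$. The sets
$$I_i=\{m\in\mathbb N:|m-n_i|\le n_i^{1/2-\theta}\}\subset[n_i/2,3n_i/2]$$
are disjoint. Let $g(m)=(n_i-m)/n_i$ on $I_i$, and $g=0$ elsewhere, including at $\infty$. Define
$$F_0(\zeta)=|\zeta\cap\tilde Q_1|+g(|\zeta|).$$
Then $\sigma_0=1$. Moreover $F_{W_i}=n_i$ whenever $|\eta\cap\tilde W_i|\in I_i$. This atom has mass at least $cn_i^{-\theta}$, which gives the lower bound.

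It remains to check (1.1). A Poisson variable $\Pi$ of any mean $\lambda$ satisfies $\mathbf P(\Pi=m)\le C(1+m)^{-1/2}$. Hence, for $j\in\{0,1,2\}$,
$$\mathbf E|g(\Pi+j)|^p\le C\sum_{n_i\ge\lambda/3}n_i^{-p(1/2+\theta)-\theta}+\mathbf P(\Pi\le\lambda/2)\le C(1+\lambda)^{-p\alpha/d}.$$
Let $B$ be $\mathbb R^d$ or a cube containing $0$. If $B\subset B_r$, there is nothing to prove. Otherwise $\ell^d(B\cap B_r)\ge cr^d$, so both $g$-terms in (1.1) are $O((1+r)^{-\alpha})$ in $L^p$. The counting terms have bounded moments and cancel for large $r$.

**(b)** The mechanism is a quadratic perturbation of a Gaussian sum, as in the one-dimensional examples of [6, Section 3].

Let each mark be a family $(\omega_z)_{z\in\mathbb Z^d}$ of independent standard Gaussians. For $x\in\mathbb Z^d$, let $(y,\omega)$ be the point of $\zeta$ nearest to $x$, with ties broken lexicographically. Put $\xi_x=\omega_{x-[y]}$, where $[y]$ is the site whose cell contains $y$. Given the positions of a non-empty configuration, the $\xi_x$ are independent standard Gaussians. Set $F_0(\emptyset)=0$ and
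$$F_0=\xi_0+\sum_{j\ge1}2^{-j(\alpha+d)}\Big(\sum_{x\in Q_{2^j}}\xi_x\Big)^2.$$
If $\eta$ has a point in $B(0,cr)$, restriction to $B_r$ does not change the $\xi_x$ with $\|x\|\le cr$. The opposite event has exponentially small probability, and the $j$th term has $L^p$ norm at most $C2^{-j\alpha}$. This proves (1.1).

For $W=Q_L$ and $b=\mathbf 1_W$, we have $F'_W=\langle b,\xi\rangle+\langle\xi,M\xi\rangle$, where
$$M=\sum_{j\ge1}2^{-j(\alpha+d)}\sum_{k\in W}\mathbf 1_{k+Q_{2^j}}\otimes\mathbf 1_{k+Q_{2^j}}$$
is positive and of trace class. The variance is $\sigma^2=n+2\operatorname{tr}M^2$. If $\alpha=d/2$, each $j$ with $2^j\le L$ contributes at least $cn$ to $\operatorname{tr}M^2$, so $\sigma^2/n\to\infty$.

Now let $d/2<\alpha\le d$, so that $n\le\sigma^2\le Cn$ by (2.2). Row sums give $\|M\|_{\rm op}\le\Delta_n$, while
$$\langle b,Mb\rangle\ge cn\sum_{2\le2^j\le L}2^{j(d-\alpha)}\ge cn\Delta_n.$$
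Diagonalising $M$ gives, uniformly for $|t|\le1$,
$$\log\mathbf Ee^{it\hat F'_W}=-\frac{t^2}2-i\chi t^3+O(\Delta_n^2/n),\qquad\chi=\frac{\langle b,Mb\rangle+\frac43\operatorname{tr}M^3}{\sigma^3}\asymp\frac{\Delta_n}{\sqrt n}.$$
Let $\psi(x)=\int h(t)\sin(tx)\,dt$, where $h\ge0$ is smooth, nonzero and compactly supported in $(0,1)$. Then $\mathbf E\psi(N)=0$, and for large $L$,
$$c\Delta_n/\sqrt n\le|\mathbf E\psi(\hat F'_W)|\le\|\psi'\|_{L^1}\,d_K(\hat F'_W,N).$$

**(c)** Let $F_0$ be the sum of the real marks in $\tilde Q_1$, so that the $F_k$ are i.i.d. Unit marks give atoms of order $n^{-1/2}$. For $p<3$, take marks with a finite $p$th moment and no higher moment. By Ibragimov's theorem [4], a rate $O(n^{-s/2})$ with $0<s<1$ forces $\mathbf E[F_0^2\mathbf 1_{|F_0|>z}]=O(z^{-s})$. This is impossible for $s>p-2$. ∎

### 4.2. Volume of excursions

Let $f(x)=\sum_{y\in\eta}g(x-y)$, where $|g(x)|\le C\|x\|^{-\lambda}$ for $\|x\|\ge1$. Fix a level $u$. Assume, for every $a\in(0,1)$, that $\mathbf P(|f(0)-u|\le h)\le C_ah^a$ for all $h>0$. This estimate is verified for a class of radial kernels in [7, Section 4.1], where the central limit theorem requires $\lambda>11d$.

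**Corollary 4.1.** *If $\lambda>7d/2$ and the limiting variance is positive, the standardised volume of $\{f\ge u\}\cap\tilde W$ is within Kolmogorov distance $O(|W|^{-1/2})$ of $N$ on $A$-regular windows.*

*Proof.* Resample the cells beyond a large distance $r$. For $x\in\tilde Q_1$, the change of $f(x)$ is centred and has $k$th cumulant $O(r^{d-k\lambda})$. All its $L^k$ norms are therefore $O(r^{d/2-\lambda})$. The indicator of $\{f(x)\ge u\}$ changes with probability at most $C_ah^a+C_k(r^{d/2-\lambda}/h)^k$. Hence the centred excursion volume in a cell satisfies (2.1), up to a constant, for $p=3$ and every $\alpha<(\lambda-d/2)/3$. Apply Theorem 3.2 with $\alpha>d$. ∎

## 5. Proofs

If $(Z_k)_{k\in U}$ is centred, has range $r\ge1$, and satisfies $\|Z_k\|_p\le\theta$, then
$$\Big\|\sum_{k\in U}Z_k\Big\|_p\le C\theta\,(r^d|U|)^{1/2}.\tag{5.1}$$
Indeed, split $U$ into $O(r^d)$ residue classes of independent variables, apply the Marcinkiewicz–Zygmund inequality in each, and use Cauchy–Schwarz.

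Put $X_{k,0}=X_k^{[1]}$ and $X_{k,j}=X_k^{[2^j]}-X_k^{[2^{j-1}]}$ for $j\ge1$. These variables have range $2^j$, satisfy $\|X_{k,j}\|_p\le C2^{-j\alpha}$, and sum to $X_k$.

### 5.1. Resampling, and proof of Theorem 2.1

Summing (5.1) over $j$ gives (2.2) when $r$ is a power of two. One more application of (5.1) handles general $r$.

For the sum $S$ of an array and $D\subset\mathbb Z^d$, define
$$v(D)=\mathbf E(\nabla_DS)^2,\qquad\varphi_D(t)=\big|\mathbf E[e^{itS}\mid\varepsilon_{D^c}]\big|,\qquad a_D(t)=\mathbf E\varphi_D(t)^2=\mathbf E\cos(t\nabla_DS).$$
We use the following elementary facts.

- **(F1)** The function $v$ is nondecreasing, and subadditive by the Efron–Stein inequality. Also $v(\mathbb Z^d)=2\operatorname{Var}S$. The function $a_D$ is nonincreasing in $D$.
- **(F2)** If the range is $r$, these three quantities are unchanged when the sum is restricted to $W\cap D^{\oplus r}$. Thus $v(D)\le C|W\cap D^{\oplus r}|$, and $\varphi_D$ depends only on the sites in $D^{\oplus2r}$.
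- **(F3)** If the range is $r$ and $D$ is a union of sets $D_i$ at mutual distance greater than $4r$, then $v(D)=\sum_iv(D_i)$ and $\varphi_D=\prod_i\varphi_{D_i}$, with independent factors.

For a stationary field, let $\Gamma(z)=\mathbf E[X_0X_z]$. If $3\le r\le|z|$, independence and stationarity give
$$\Gamma(z)=\mathbf E\big[(X_0-X_0^{[r/3]})(X_z+X_{-z}^{[r/3]})\big].$$
Multiply by the sign of $\Gamma(z)$, sum over $r\le|z|<2r$, and use Cauchy–Schwarz and (2.2). The result is at most $Cr^{-\alpha+d/2}$. Hence $\sum_{|z|\ge r}|\Gamma(z)|\le Cr^{-\beta d}$.

The difference in (2.3) equals $\sum_z\Gamma(z)\sum_{k\in H}(w(k+z)-w(k))$. The inner sum has modulus at most $\min(d|z|\,\mathrm{TV}(w),2|H|)$. This proves (2.3).

Let $\alpha>d$. Both $\nabla_DX_k$ and $\nabla_DX_k^{[r]}$ have $L^2$ norm at most $C_D(1+|k|)^{-\alpha}$. So $Z_D$ converges, and $Z_{D,r}=\sum_k\nabla_DX_k^{[r]}$ tends to $Z_D$ in $L^2$. For large $r$, and then large $L$, the cube $Q_L$ contains $c(L/r)^d$ translates of $D^{\oplus r}$ at mutual distance greater than $4r$. Using (F1)–(F3) and (2.2), and letting $L\to\infty$, we get
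$$\sigma_X\ge cr^{-d/2}\|Z_{D,r}\|_2-Cr^{d/2-\alpha}.$$
If $\|Z_D\|_2>0$, the right side is positive for large $r$. ∎

### 5.2. Conditional characteristic functions

In the three lemmas of this section, the array has size $n$ and finite range, and $v(D)\ge n/\kappa$ with $\kappa\ge2$. Constants do not depend on the range.

**Lemma 5.1.** *There is $b=b(d,\alpha,p)>0$ such that*
$$a_D(t)\le\exp\big(-\kappa^{-b}\min(1,nt^2)\big)\qquad\text{for }|t|\le\kappa^{-b}/\Delta_n.$$

*Proof.* After translation, all sites on which $S$ depends lie in one dyadic cube. Order this cube so that each dyadic subcube is an interval. Let $Q^j(x)$ be the dyadic cube of side $2^j$ containing $x$, and define a measure by
$$\nu(x)=\sum_{j\ge0}2^{-j\beta d}\,2^{-jd}\,\big|W\cap Q^j(x)^{\oplus2^j}\big|.$$
Its atoms are at most $C$, and its total mass is at most $Cn$.

Among the dyadic cubes of side $2^j$ that meet an interval $I$, all but at most two lie inside $I$. So $W\cap I^{\oplus2^j}$ splits into two sets, with at most $2^{j\beta d}\nu(I)$ and $C\min(2^{jd},n)$ elements respectively. Bound the sum of the $X_{k,j}$ by (5.1) on the first set and by the triangle inequality on the second. Summing over $j$ gives
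$$\|\nabla_{I\cap D}S\|_p\le C\big(\nu(I)^{1/2}+\Delta_n\big).$$

Let $\lambda\ge\Delta_n$ and $\ell=\min(\lambda,\sqrt n)$. Cut the cube into at most $1+Cn/\lambda^2$ intervals of mass at most $C\lambda^2$. By (F1) and (2.2), one of them satisfies
$$v(I\cap D)\ge\ell^2/(C\kappa),\qquad\|\nabla_{I\cap D}S\|_p\le C\ell.$$
With $q=\min(p,3)$, we have $\cos x\le1-x^2/2+|x|^q$. Therefore
$$a_D(t)\le a_{I\cap D}(t)\le1-\frac{t^2\ell^2}{C\kappa}+C|t\ell|^q.$$
Take $\theta=(C'\kappa)^{-1/(q-2)}$ with $C'$ large, and $\lambda=\theta/|t|$. For $0<|t|\le\theta/\Delta_n$, this gives $a_D(t)\le1-\min(\theta^2,nt^2)/(2C\kappa)$. ∎

**Lemma 5.2.** *There is $C_1\ge2\cdot3^d$ with the following property. If the range is an integer $r\ge1$ and $m\ge C_1r^d$, then $D$ contains at least $\lfloor n/(C_1\kappa m)\rfloor$ sets $D_i$, at mutual distance greater than $20r$, such that*
$$|W\cap D_i^{\oplus r}|\le m,\qquad v(D_i)\ge m/(C_1\kappa).$$

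*Proof.* Tile $\mathbb Z^d$ by cubes $Q$ of side $r$, and put $w_Q=|W\cap Q^{\oplus r}|$. Then $w_Q\le m/2$ and $\sum_Qw_Q\le3^dn$. Keep the cubes with $v(Q\cap D)\ge w_Q/(2\cdot3^d\kappa)$. By (F1), their values $v(Q\cap D)$ sum to at least $n/(2\kappa)$. By (F2), their weights $w_Q$ sum to at least $cn/\kappa$.

One of the $21^d$ residue classes of cubes carries a fixed proportion of this weight. Group its kept cubes greedily into families of total weight in $[m/2,m]$. Let $D_i$ be the part of $D$ covered by the $i$th family. The lower bound on $v(D_i)$ follows from (F3). ∎

We recall Esseen's concentration inequality [11, Chapter 1]: for any real variable $Z$ and $h\ge1/T$,
$$\sup_x\mathbf P(|Z-x|\le h)\le Ch\int_{-T}^T|\mathbf Ee^{itZ}|\,dt.\tag{5.2}$$

**Lemma 5.3.** *We have $\displaystyle\int_{|t|\le1/\Delta_n}a_D(t)\,dt\le C_\kappa n^{-1/2}$.*

*Proof.* The hypothesis weakens as $\kappa$ grows. It suffices to find $b'$ and $\kappa_0$ such that the bound holds with $C_\kappa=\kappa^{b'}$ for all $\kappa\ge\kappa_0$. We use induction on $n$, simultaneously for all such $\kappa$. The letter $P$ denotes powers of $\kappa$ whose exponents depend only on $d,\alpha,p$, and not on $b'$ or $\kappa_0$.

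Set
$$\kappa'=4C_1\kappa,\quad\vartheta=(\kappa')^{-b},\quad J=\lceil\kappa/\vartheta\rceil+2,\quad m=\Big\lfloor\frac n{\kappa'J}\Big\rfloor,\quad r=\lfloor(m/C_1)^{1/d}\rfloor.$$
Write $V=S^{[r]}$ and $R=S-V$. By (2.2), there is $b_1=b_1(d,\alpha,p)$ such that $n>\kappa^{b_1}$ implies
$$r\ge1,\qquad n\le Pr^d\le Pm,\qquad\|R\|_2\le\min\big(P\Delta_n,\tfrac14\sqrt{n/\kappa}\big).$$
If $n\le\kappa^{b_1}$, the integral is at most $2$, and the claim holds provided $b'\ge b_1+1$. Assume now that $n>\kappa^{b_1}$.

We first treat $V$. Since $\|\nabla_DV\|_2^2\ge n/(4\kappa)$, Lemma 5.2 supplies sets $D_1,\dots,D_J$ for $V$. Let $a_1,\dots,a_J$ be the corresponding functions. By (F2), they come from arrays of size $m<n$ with parameter $\kappa'$. Put
$$T=\vartheta/\Delta_n,\qquad\Lambda=\int_{-T}^T\big|\mathbf E[e^{itV}\mid\varepsilon_{D^c}]\big|\,dt.$$
For $m^{-1/2}\le|t|\le T$, Lemma 5.1 gives $\prod_ia_i^{1/2}\le e^{-\kappa/2}(a_1+a_2)/2$. By (F1), (F3) and the induction hypothesis,
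$$\|\Lambda\|_2\le\int_{-T}^T\prod_ia_i(t)^{1/2}\,dt\le\frac{2+e^{-\kappa/2}(\kappa')^{b'}}{\sqrt m}.\tag{5.3}$$

We now restore $R$. Let $(V',R')$ be obtained from $(V,R)$ by resampling $D$, and put $Z=\nabla_DS$. Given $\varepsilon_{D^c}$, the two pairs are independent and identically distributed. If $|Z|\le h$, then $|V-V'|\le h+2\max(|R|,|R'|)$. Use symmetry, and then apply (5.2) to $V$ conditionally on $(\varepsilon_{D^c},V',R')$. For $h\ge\Delta_n$ this yields
$$\mathbf P(|Z|\le h)\le2\mathbf P(|V-V'|\le h+2|R'|)\le C\,\mathbf E\big[(h+T^{-1}+2|R'|)\Lambda\big]\le Ph\|\Lambda\|_2.$$

The characteristic function of $Z$ is $a_D\ge0$, and $\mathbf 1_{|t|\le1/\Delta_n}\le2(1-|t|\Delta_n/2)_+$. Hence
$$\int_{|t|\le1/\Delta_n}a_D\le\frac4{\Delta_n}\mathbf E\min\Big(1,\frac{\Delta_n^2}{Z^2}\Big)=8\Delta_n\int_{\Delta_n}^\infty\mathbf P(|Z|\le h)\frac{dh}{h^3}\le P\|\Lambda\|_2.$$
By (5.3), this is at most $\kappa^{b_2}\big(1+e^{-\kappa/2}(4C_1)^{b'}\kappa^{b'}\big)n^{-1/2}$ for some $b_2=b_2(d,\alpha,p)$. Choose $b'=\max(b_1,b_2)+1$. Then choose $\kappa_0\ge2$ so that $\kappa^{b_2}e^{-\kappa/2}(4C_1)^{b'}\le1/2$ for all $\kappa\ge\kappa_0$. This closes the induction. ∎

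### 5.3. Proof of Theorem 3.1

Constants may now depend on $\kappa$. We first treat the sum without its largest scales.

**Proposition 5.1.** *Let an array of size $n$ have $\sigma^2=\operatorname{Var}S\ge n/\kappa$. There is $K_0=K_0(d,\alpha,p,\kappa)$ such that the following holds for $K\ge K_0$ and $n\ge n_0(d,\alpha,p,\kappa,K)$. If $r$ is the largest power of two with $Kr^d\le n$, then*
$$d_K(S^{[r]}/\sigma,N)\le C_K\delta_n.$$

*Proof.* **Step 1: smoothing by distant sites.** Let $T$ be the sum of an array of size $n$ and integer range $\rho$. Suppose that $\operatorname{Var}T\ge n/(4\kappa)$ and $M=n/\rho^d\ge K_0$. Apply Lemma 5.2 with $D=\mathbb Z^d$ and $m=\lceil C_1\rho^d\rceil$. For large $K_0$, it gives $J$ sets $D_i$ with $J-3\ge cM$. Write $a_i=a_{D_i}$ and
$$\Psi(t)=\max_{i_0}\prod_{i\ne i_0}a_i(t)^{1/2}.$$
Let $\xi$ depend only on a cube of diameter $10\rho$. This cube meets at most one of the sets $D_i^{\oplus2\rho}$. Integrating out the other sets $D_i$ gives
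$$|\mathbf E[\xi e^{itT}]|\le\Psi(t)\,\mathbf E|\xi|.\tag{5.4}$$

Put $t_0=c/\Delta_n$ with $c$ small. Lemma 5.1 gives
$$\Psi(t)\le\exp(-c_0\min(M,nt^2)),\qquad|t|\le t_0.\tag{5.5}$$
If also $|t|\ge\rho^{-d/2}$, it gives $\Psi\le e^{-c(J-3)}(a_1+a_2+a_3)$. So Lemma 5.3 yields
$$\int_{\rho^{-d/2}\le|t|\le t_0}\Psi(t)\,dt\le C\rho^{-d/2}e^{-cM}.\tag{5.6}$$

**Step 2: interpolation.** By (2.2), we can fix $c_1\in(0,1/2)$ so that $c_1\operatorname{Var}T\le c_0n$ for every array of size $n$. Let $r_0$ be a large constant power of two. Put $r_j=2^jr_0$ for $0\le j\le j_*$, where $r_{j_*}=r$.

Define $T_{-1}=0$ and $T_j=S^{[r_j]}$, and interpolate linearly to obtain $T_u$ for $u\in[-1,j_*]$. Let $s_u=\operatorname{Var}T_u$ and $\phi_u(t)=\mathbf Ee^{itT_u}$. By (2.2), we can choose $r_0$ so that
$$|s_u-\sigma^2|\le c_1\sigma^2/2\qquad(u\ge0).\tag{5.7}$$
Decrease the constant in $t_0$ so that $t_0\le r_0^{-d/2}$.

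For $u\ge0$ in $(j-1,j]$, let $\Psi_u$ be given by Step 1 with $T=T_u$ and $\rho=r_j$. For $u<0$, put $\Psi_u(t)=\Psi_0((1+u)t)$. Then (5.4) holds for every $T_u$, and (5.5) gives
$$\Psi_u(t)\le e^{-c_1s_ut^2}\qquad\text{if }u\in(j-1,j],\ r_j^dt^2\le1,\ |t|\le t_0.\tag{5.8}$$

Fix $u\in(j-1,j)$. Write $\partial_uT_u=\sum_kY_k$, where the $Y_k$ are centred, have range $r_j$, and satisfy $\|Y_k\|_p\le Cr_j^{-\alpha}$. Since $\partial_u\phi_u=it\sum_k\mathbf E[Y_ke^{itT_u}]$, (5.4) gives
$$|\partial_u\phi_u(t)|\le C|t|\,n\,r_j^{-\alpha}\,\Psi_u(t).\tag{5.9}$$

For a finer bound, let $N_k$ and $N_k'$ be the sums of the terms of $T_u$ indexed within distance $2r_j$ and $4r_j$ of $k$. Put $\xi_k=Y_kN_k-\mathbf E[Y_kN_k]$. Then $Y_k$ is independent of $T_u-N_k$, and $\xi_k$ is independent of $T_u-N_k'$. Therefore
$$\mathbf E[Y_ke^{itT_u}]-it\,\mathbf E[Y_kN_k]\phi_u=\mathbf E\Big[\big\{Y_k(1-e^{-itN_k}-itN_k)+it\xi_k(1-e^{-itN_k'})\big\}e^{itT_u}\Big].$$
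The expression in braces depends only on sites within distance $5r_j$ of $k$. Its modulus is at most
$$2|t|\big(|Y_kN_k|\min(1,|tN_k|)+|\xi_k|\min(1,|tN_k'|)\big).$$

Let $q=\min(p,3)$. Let $\omega_j(t)$ be the supremum of $\|\min(1,|tU|)\|_{q/(q-2)}$ over sums $U$ of arrays of size $(9r_j)^d$. By (2.2), $\|Y_kN_k\|_{q/2}\le Cr_j^{-\beta d}$. Also $\sum_k\mathbf E[Y_kN_k]=\frac12\partial_us_u$. Hölder's inequality and (5.4) now give
$$\Big|\partial_u\phi_u+\frac{t^2}2(\partial_us_u)\phi_u\Big|\le Cnt^2\,r_j^{-\beta d}\,\omega_j(t)\,\Psi_u(t).\tag{5.10}$$

**Step 3: summing the scales.** We claim that
$$\sum_{j\le j_*}r_j^{-\beta d}\omega_j(t)\le C\delta_n(1+\sqrt n|t|).\tag{5.11}$$
Since $\min(1,x)\le x^{q-2}$, we have $\omega_j(t)\le C(|t|r_j^{d/2})^{q-2}$. Summation proves (5.11), except when $p<3$ and $\beta=p/2-1$, where it leaves a logarithm.

In that case, let $U=\sum_k Z_k$ come from an array of size $m$. Put $\rho=m^\epsilon$ and $h=m^{1/8}$, and let $U^\flat$ be the centred sum of the variables $Z_k^{[\rho]}\mathbf 1\{|Z_k^{[\rho]}|\le h\}$. By (2.2) and Rosenthal's inequality in each residue class,
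$$\|U-U^\flat\|_p\le C\sqrt m\,\rho^{-\beta d}+C\rho^d\big(\sqrt m\,h^{1-p/2}+m^{1/p}\big)\le Cm^{1/2-\epsilon'}$$
for suitably small $\epsilon,\epsilon'>0$. Thus $\operatorname{Var}U^\flat\le Cm$. The fourth cumulant of $U^\flat$ is at most $Cm\rho^{3d}h^4\le Cm^2$, so $\|U^\flat\|_4\le C\sqrt m$. With $\theta=3(p-2)/p\in(2\beta,1)$, it follows that
$$\omega_j(t)\le C(|t|r_j^{d/2})^\theta+C\big(|t|r_j^{d(1/2-\epsilon')}\big)^{p-2}.$$
Both resulting series are geometric, and (5.11) follows.

**Step 4: conclusion.** For $|t|\le t_0$, let $j(t)$ be the largest $j\le j_*$ with $r_j^dt^2\le1$. Integrate (5.10) from $-1$ to $j(t)$, with integrating factor $e^{s_ut^2/2}$. On this interval, (5.7) and (5.8) give
$$e^{-(s_{j(t)}-s_u)t^2/2}\,\Psi_u(t)\le e^{-c_1\sigma^2t^2/2}.$$
Hence, by (5.11),
$$\big|\phi_{j(t)}(t)-e^{-s_{j(t)}t^2/2}\big|\le C\delta_n\,nt^2(1+\sqrt n|t|)e^{-cnt^2}.$$
Since $r_{j(t)}^d\ge c_K\min(n,t^{-2})$, (2.2) also gives
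$$\big|e^{-s_{j(t)}t^2/2}-e^{-\sigma^2t^2/2}\big|\le C_Kn^{-\beta}\,nt^2(1+nt^2)^\beta e^{-cnt^2}.$$
Both bounds integrate against $dt/|t|$ to at most $C_K\delta_n$.

For the scales $j>j(t)$, use (5.9) and (5.6). With $M_j=n/r_j^d$,
$$\int_{|t|\le t_0}|\phi_{j_*}-\phi_{j(t)}|\frac{dt}{|t|}\le C\sum_{j=1}^{j_*}n\,r_j^{-\alpha-d/2}e^{-cM_j}=Cn^{-\beta}\sum_{j=1}^{j_*}M_j^{1+\beta}e^{-cM_j}\le Cn^{-\beta}.$$
Esseen's smoothing inequality [11, Chapter 5] finishes the proof:
$$d_K(S^{[r]}/\sigma,N)\le C\int_{|t|\le t_0}\big|\phi_{j_*}(t)-e^{-\sigma^2t^2/2}\big|\frac{dt}{|t|}+\frac C{\sigma t_0}\le C_K\delta_n.\qquad∎$$

*Proof of Theorem 3.1.* Bounded $n$ is covered by enlarging the constant. Otherwise take $K=K_0$. For $h>0$, (2.2) gives
$$d_K(\hat S,N)\le d_K(S^{[r]}/\sigma,N)+h+\mathbf P(|S-S^{[r]}|>h\sigma)\le C\delta_n+h+C(n^{-\beta}/h)^p.$$
Choose $h=n^{-\beta p/(p+1)}$. This last step is standard; see [3, 10]. ∎

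### 5.4. Proof of Theorem 3.2

Constants may depend on $A$ and $\sigma_X$, and $L$ is large. Put $n=|W|\asymp L^d$. By (2.3), $\operatorname{Var}S\ge cn$. Choose $K$ in Proposition 5.1 so that $cL\le r\le L/(100\sqrt d)$, and write $V=S^{[r]}(\mathbf 1_W)$ and $R=S-V$. It suffices to prove, uniformly in $x$, that
$$\mathbf P(|V-x|\le|R|)\le C\Delta_n/\sqrt n.\tag{5.12}$$

**Step 1: two separated sets give a small ball bound.** Let $T$ be the sum of an array of size $m$ and range $r$. Suppose that $D_1,D_2$ are at distance greater than $4r$, and that $v(D_i)\ge cm$. By (5.2), (F2), (F3) and Lemma 5.3, for $h\ge\Delta_m$,
$$\sup_y\mathbf P\big(|T-y|\le h\mid\varepsilon_{(D_1\cup D_2)^c}\big)\le h\Lambda,\qquad\mathbf E\Lambda\le C/\sqrt m.\tag{5.13}$$
Here $\Lambda=C\int_{|t|\le1/\Delta_m}\varphi_{D_1}\varphi_{D_2}\,dt$ depends only on the sites in $(D_1\cup D_2)^{\oplus2r}$.

We apply this to $V$ and to $U_s=S^{[r]}(w_s)$, where
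$$w_s=\mathbf 1_{W+s}-\mathbf 1_W,\qquad s_0\le\|s\|\le L/10,$$
and $s_0$ is a large constant. For $w=\mathbf 1_W$, let $H_\pm$ be the lattice balls of radius $L/10$ centred at $\pm Le_1/4$.

For $w=w_s$, the support avoids $B(0,0.9L)$ and has at most $\min(2n,C\|s\|L^{d-1})$ points. At least $c\|s\|L^{d-1}$ lattice lines $z+\mathbb Zs$ meet $B(0,L/2)$. Follow each of them from this ball in both directions. Let $H_+$ collect the first points outside $W$ in the forward direction. Let $H_-$ collect the last points before the first exit from $W$ in the backward direction. Then $w_s=\pm1$ on $H_\pm$. These points are within Euclidean distance $L/2$ of the axis $\mathbb Rs$ and outside $B(0,0.9L)$. Hence $\pm\langle z,s\rangle>L\|s\|/2$ for $z\in H_\pm$.

In both cases, let $m$ be the size of the support of $w$. Then $|H_\pm|\ge cm$ and $\mathrm{TV}(w)\le CL^{d-1}\le Cm/s_0$, and the sets $D_\pm=H_\pm^{\oplus r}$ are at distance greater than $4r$. Apply (2.3) and (2.2), choosing first $\rho$, then $s_0$, then $L$ large. This gives
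$$\big|\operatorname{Cov}\big(S^{[r]}(w),S^{[r]}(\mathbf 1_{H_\pm})\big)\big|\ge\sigma_X^2|H_\pm|/2.$$
The variable $S^{[r]}(\mathbf 1_{H_\pm})$ is centred and depends only on $\varepsilon_{D_\pm}$. So the covariance is unchanged when $S^{[r]}(w)$ is replaced by $\nabla_{D_\pm}S^{[r]}(w)$. Cauchy–Schwarz and (2.2) give $v(D_\pm)\ge cm$. Thus (5.13) applies to $V$ and to $U_s$.

**Step 2: the occupation time.** Fix $h\ge\Delta_n$, and let
$$E_k=\{|S^{[r]}(\mathbf 1_{W-k})-x|\le h\}.$$
By (5.13), $\mathbf P(E_k)\le Ch/\sqrt n$. The sets $D_\pm$ and the variable $\Lambda$ used for $V$ involve only sites in $B(0,L/2)$, on which $U_s$ does not depend. Hence, for $s_0\le\|s\|\le L/10$,
$$\mathbf P(E_0\cap E_{-s})\le\mathbf P(E_0,\ |U_s|\le2h)\le\frac{Ch}{\sqrt n}\,\mathbf P(|U_s|\le2h)\le\frac{Ch^2}n\Big(\frac L{\|s\|}\Big)^{1/2}.$$
For the boundedly many $s$ with $\|s\|<s_0$, use the bound $Ch/\sqrt n$. Since $h\ge1$, we get $\sum_{\|s\|\le L/10}\mathbf P(E_0\cap E_{-s})\le Ch^2$.

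Split $W$ into boundedly many pieces of Euclidean diameter at most $L/10$. By stationarity, the sum of $\mathbf 1_{E_k}$ over each piece has second moment at most $Cnh^2$. Therefore
$$\Big\|\frac1n\sum_{k\in W}\mathbf 1_{E_k}\Big\|_2\le\frac{Ch}{\sqrt n}.\tag{5.14}$$

**Step 3: the remainder.** Write $R=n^{-1}\sum_{k\in W}y_k$, where $y_k=n(X_k-X_k^{[r]})$. Then $\|y_0\|_p\le nr^{-\alpha}\le C\Delta_n$. By stationarity, $(y_k,\mathbf 1_{E_0})$ has the law of $(y_0,\mathbf 1_{E_k})$. Jensen's inequality, Cauchy–Schwarz and (5.14) yield
$$\mathbf E\big[|R|^{p/2}\mathbf 1_{E_0}\big]\le\mathbf E\Big[|y_0|^{p/2}\,\frac1n\sum_{k\in W}\mathbf 1_{E_k}\Big]\le C\Delta_n^{p/2}\frac h{\sqrt n}.$$
Apply this with $h=2^i\Delta_n$ and use Markov's inequality:
$$\begin{aligned}\mathbf P(|V-x|\le|R|)&\le\mathbf P(|V-x|\le\Delta_n)+\sum_{i\ge1}\mathbf P\big(|V-x|\le2^i\Delta_n,\ |R|>2^{i-1}\Delta_n\big)\\&\le\frac{C\Delta_n}{\sqrt n}\sum_{i\ge0}2^{i(1-p/2)}.\end{aligned}$$
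The series converges because $p>2$. This proves (5.12). ∎
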